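\documentclass[a4paper,UKenglish]{llncs}

\usepackage{amsmath,amssymb,xspace}

\newcommand\parag[1]{\smallskip\noindent\textbf{#1}}
\newcommand\LTL{\ensuremath{\mathsf{LTL}}\xspace}
\newcommand\MTL{\ensuremath{\mathsf{MTL}}\xspace}
\newcommand\MITL{\ensuremath{\mathsf{MITL}}\xspace}
\newcommand\ECL{\ensuremath{\mathsf{ECL}}\xspace}
\newcommand\SMTL{\ensuremath{\mathsf{Safety\text{-}MTL}}\xspace}
\newcommand\CFMTL{\ensuremath{\mathsf{coFlat\text{-}MTL}}\xspace}
\newcommand\UMITL{\ensuremath{\mathsf{MITL}^{\mathrm{ns}}[\lozenge_\infty]}\xspace}
\newcommand\OMITL{\ensuremath{\mathsf{Open\text{-}MITL}^{\mathrm{ns}}[\lozenge_\infty]}\xspace}
\newcommand\CMITL{\ensuremath{\mathsf{Closed\text{-}MITL}^{\mathrm{ns}}[\lozenge_\infty]}\xspace}
\newcommand\RS{\ensuremath{\mathsf{RS}}\xspace}
\newcommand\IRS{\ensuremath{\mathsf{IRS}}\xspace}
\newcommand\BPRS{\ensuremath{\mathsf{BPrecRS}}\xspace}
\newcommand\BCRS{\ensuremath{\mathsf{BClockRS}}\xspace}
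\newcommand\Until{\mathbin{\mathsf{U}}}
\newcommand\dUntil{\mathbin{\widetilde{\mathsf{U}}}}
\newcommand\wF{\overline{\lozenge}}
\newcommand\wG{\overline{\square}}
\newcommand\Next{{\bigcirc}}
\newcommand\Mach{\mathcal{S}}
\newcommand\Plant{\mathcal{P}_{\mathcal{S}}}
\newcommand\col{\mathrm{col}}
\newcommand\Stop{\mathit{Stop}}
\newcommand\Nil{\mathit{Nil}}
\newcommand\Rival{\mathit{Rival}}
\newcommand\Wit{\mathit{Wit}}
\newcommand\Legal{\mathit{Legal}}
\newcommand\phiop{\varphi_{\mathrm{open}}}
\newcommand\phicl{\varphi_{\mathrm{closed}}}
\newcommand\qend{q_{\mathit{end}}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\title{Real-time Synthesis is Hard: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Brihaye \textit{et al.} proved that reactive synthesis for Metric Interval Temporal Logic (\MITL) is undecidable. Their result covers finite and infinite words, several weak fragments of metric temporal logic, and controllers with a fixed precision or a fixed number of clocks. We obtain all these cases from one short reduction. The controller simulates a channel machine whose messages are numbered modulo three. The environment may stop the play at any instant, and the specification then inspects a single message. As a by-product, undecidability holds for a fixed formula and one-clock plants.
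\end{abstract}

\section{Introduction}

A real-time program must react to events that it does not control, and must do so on time. Synthesis aims at deriving such a program from its specification. The task is modelled as a game between a \emph{controller} and an \emph{environment} on a timed automaton, the \emph{plant}, and the \emph{reactive synthesis problem} (\RS) asks whether the controller can enforce the specification. The logic \MITL~\cite{AFH96} is a natural specification language here, since it forbids punctual constraints and has a decidable satisfiability problem.

Unfortunately, the known results are mostly negative. Synthesis is undecidable for specifications given by timed automata, as shown by D'Souza and Madhusudan~\cite{DM02}, and for \MTL, as shown by Bouyer \textit{et al.}~\cite{BBC06}. Doyen \textit{et al.}~\cite{DGRR09} proved the same for \MITL on infinite words. Brihaye \textit{et al.}~\cite{BEG16} then settled the case of finite words. They also showed that undecidability persists in four weak logics, and when the controller must be a timed transition system (\IRS), possibly with a given precision (\BPRS) or a given set of clocks (\BCRS). More recently, Lasota \textit{et al.}~\cite{LLPP26} proved undecidability for turn-based games whose winning conditions are one-clock automata, a setting that does not cover these logics.

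To the best of our knowledge, the proof in~\cite{BEG16} is the only one available for that whole range of problems. It starts from fourteen formulas, with two kinds of checks, which force every message of a channel machine to be read exactly one time unit after it is written. It then needs a plant and rewritten formulas for \SMTL and \CFMTL, further formulas for the closed fragment of \MITL, and a second encoding, with its own formulas, for the open fragment.

In the present paper, one encoding and one correctness proof serve for all cases. Two ideas make this possible. First, the environment may run its check \emph{at any instant}, and not just right after an operation of the machine. Second, messages are \emph{coloured modulo three}. Consider the number of messages that are at least one time unit old, minus the number of messages read. A check sees this difference only modulo three. But the difference moves by unit steps and can be checked at all times, so forbidding one residue confines it to two consecutive values. This excludes losses and insertions together, and requires no exact timing. We thus reprove Theorems~1--3 of~\cite{BEG16}, as well as the plant-free form of their Theorem~1 and their Remark~1, without using any of their results.

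Several ingredients are borrowed. Simulating a channel by a delay of one time unit, under the threat of a check by the environment, comes from~\cite{BBC06,BEG16}. Measuring this delay by one-sided constraints towards a unique check action comes from~\cite{BEG16}. Interleaving events instead of matching them exactly goes back to Henzinger and Raskin~\cite{HR00}, and is also used for the open fragment in~\cite{BEG16}. Sequence numbers modulo three are a folklore device in protocol design.

\section{Reactive synthesis for timed logics}

We recall the setting of~\cite{BEG16}. A \emph{timed word} over a finite alphabet $\Sigma$ is a finite or infinite sequence $(\sigma_1,\tau_1)(\sigma_2,\tau_2)\cdots$ of letters with non-decreasing timestamps in $\mathbb{R}_{\geq0}$.

\parag{Timed logics.}
Formulas of \MTL are built from letters, Boolean connectives and modalities $\Until_I$, where $I$ is an interval with endpoints in $\mathbb{N}\cup\{\infty\}$, omitted when $I=[0,\infty)$. The formula $\varphi_1\Until_I\varphi_2$ holds at position $i$ if $\varphi_2$ holds at some $j>i$ with $\tau_j-\tau_i\in I$, and $\varphi_1$ holds strictly between $i$ and $j$. A word satisfies a formula if its first position does. We let $\varphi_1\dUntil_I\varphi_2=\neg(\neg\varphi_1\Until_I\neg\varphi_2)$ and $\Next_I\varphi=\bot\Until_I\varphi$. The non-strict formula $\wF_I\varphi$ holds at $i$ if $\varphi$ holds at some $j\geq i$ with $\tau_j-\tau_i\in I$, and $\wG_I\varphi=\neg\wF_I\neg\varphi$. Thus $\wF_I$ is a case of $\Until_I$, and $\wG_I$ is a case of $\dUntil_I$ with left argument $\bot$.

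The logic \MITL excludes singular intervals. The following fragments are defined on negation normal forms.
\begin{itemize}
\item In \UMITL, the only modalities are $\wF_I$ and $\wG_I$ with $I$ unbounded. Such a formula is in \OMITL if each $\wF_I$ has $I=(k,\infty)$ or $I=[0,\infty)$, and each $\wG_I$ has $I=[k,\infty)$. It is in \CMITL if its negation is in \OMITL.
\item In \SMTL, each $\Until_I$ has $I$ bounded.
\item In \CFMTL, whenever $I$ is unbounded, the right argument of $\Until_I$ and the left argument of $\dUntil_I$ are in \LTL.
\end{itemize}

\parag{Games on a plant.}
The alphabet is split into controllable actions $\Sigma_C$ and environment actions $\Sigma_E$. A \emph{plant} is a deterministic timed automaton with accepting locations (a B\"uchi condition on infinite words). In all our plants, the environment always has enabled actions with arbitrarily long delays.

After each finite play, a \emph{strategy} proposes either nothing, or a controllable action and a delay $\delta$ that the plant enables. In the first case, the play is extended by any enabled environment action. In the second, it is extended either by the proposal or by any enabled environment action with delay at most $\delta$.\footnote{This is the rule under which the theorems of~\cite{BEG16} are stated, and our reduction relies on it. In~\cite{DM02,BBC06}, the environment may also override a proposal with a longer delay.} The resulting non-empty words are the \emph{outcomes} of the strategy.

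A \emph{specification} is a formula together with a mode $v\in\{d,u\}$. It \emph{allows} the words that satisfy the formula if $v=d$ (desired behaviours), and those that violate it if $v=u$ (undesired behaviours). Let $b=\star$ stand for finite words and $b=\omega$ for infinite words. A strategy is \emph{winning} if all its outcomes of type $b$ that the plant accepts are allowed. Given a plant and a formula of a logic $\mathsf{L}$, the problem $\RS^b_v(\mathsf{L})$ asks whether there is a winning strategy.

\parag{Restricted controllers.}
A \emph{controller} is a deterministic timed automaton that reads the play, and may have infinitely many locations.\footnote{In~\cite{BEG16}, guards are further split into atomic ones. This can always be done without changing the clocks or the precision.} It proposes all the controllable timed actions that both it and the plant enable, and each proposal yields outcomes as above. If it has no run on a play, all continuations count as outcomes. A winning controller therefore yields a winning strategy, by selecting one proposal whenever there is any.

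The problem $\IRS^b_v(\mathsf{L})$ asks whether there is a winning controller. In $\BPRS^b_v(\mathsf{L})$, the input also contains a \emph{precision} $(N,K)$, and the constants of the controller must be of the form $\alpha/N$ with $\alpha\in\{0,\dots,K\}$. In $\BCRS^b_v(\mathsf{L})$, the input contains the set of clocks of the controller instead.

\section{All four problems are undecidable}

We turn a channel machine into a plant, and single out the \emph{good} and the \emph{bad} words of this plant. We then solve the game for every specification that allows the former and forbids the latter. The logics enter only at the end, when we write down such specifications.

\parag{Deterministic channel machines.}
A \emph{deterministic channel machine} (DCM) $\Mach=\langle S,s_0,M,\Delta\rangle$ has finitely many states $S$, finitely many messages $M$, and transitions $\Delta\subseteq S\times\{m!,m?\mid m\in M\}\times S$. The \emph{write} $m!$ appends $m$ to a fifo channel. The \emph{read} $m?$ requires $m$ to be at the head of the channel, and removes it. Each state has at most one transition per operation, and a state with a write transition has no other transition.

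Our machines start in $s_0$ with channel content $\sharp\sharp$, where $\sharp\in M$ is a message that they never write. A DCM has a unique maximal computation. We call it \emph{draining} if the channel holds a single message at some point. We call it \emph{blocking} if the computation is finite and the channel always holds at least two messages. The following is a standard form of the fact that DCMs simulate Turing machines~\cite{BZ83}.

\begin{proposition}\label{prop:dcm}
  For some fixed $M$, no decidable set of DCMs over $M$ contains all the draining machines and no blocking one.
\end{proposition}

\begin{proof}
  No decidable set of Turing machines over $\{0,1\}$ contains all those that accept the empty input and none that rejects it~\cite{Rog67}: by the recursion theorem, some machine would look itself up in the set and do the opposite.

  Simulate a Turing machine in the usual way. The channel holds a segment of the tape, with the scanned cell marked, and an end marker. One step consists in reading this word while writing the next one, keeping the state and a bounded number of letters in the finite control. The DCM begins by writing the initial segment and reading $\sharp\sharp$. The segment never shrinks, so if it is padded with enough blanks, the channel keeps at least two messages. On acceptance, the DCM enters a state that reads every message, so it is draining. On rejection, it enters a state without transitions, so it is blocking.\qed
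\end{proof}

\parag{The plant.}
A \emph{coloured message} is a pair $c=(m,i)\in M\times\mathbb{Z}_3$, and its \emph{colour} is $\col(c)=i$. Colours are always computed modulo three. The actions are $c!$, $c?$ and $\Stop_c$ for each coloured message $c$, and $\Nil$. The environment owns $\Nil$, all $\Stop_c$, and the three writes $(\sharp,i)!$. The controller owns the rest.

The plant $\Plant$ has one clock $x$, reset by every transition. Its locations are $q_0$ (initial), $q_1$, $q_2$, $\qend$ (the only accepting one), and the triples $(s,i,c)$ made of a state of $\Mach$, the colour of the last write, and the last message read. First, the environment writes a dummy message, which counts as already read, and the initial channel content:
\[
  q_0\xrightarrow{(\sharp,0)!}q_1\xrightarrow{(\sharp,1)!,\ x>1}q_2
  \xrightarrow{(\sharp,2)!,\ x>1}\big(s_0,2,(\sharp,0)\big)\,.
\]
Then the controller follows the transitions of $\Mach$, until the environment stops it:
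\begin{align*}
  (s,i,c)&\xrightarrow{(m,i+1)!,\ x>0}(s',i+1,c)
    &&\text{if }(s,m!,s')\in\Delta,\\
  (s,i,c)&\xrightarrow{c'?,\ x>0}(s',i,c')
    &&\text{if }(s,m?,s')\in\Delta\text{ and }c'=(m,\col(c)+1),\\
  (s,i,c)&\xrightarrow{\Stop_c}\qend\xrightarrow{\Nil}\qend\,.
\end{align*}
Note that the plant does not verify that a message being read was ever written.

Along a play, we denote by $a_0,a_1,\dots$ the coloured messages written, and by $w_0<w_1<\cdots$ the times of these writes, with $w_k=\infty$ if there is no $a_k$. We denote by $c_1,c_2,\dots$ the coloured messages read, and let $c_0=a_0$. Both $a_k$ and $c_k$ have colour $k$. After $r$ reads, the only stop action available is $\Stop_{c_r}$.

A word accepted by $\Plant$ contains exactly one action $\Stop_c$, say at time $t$, and only $\Nil$ follows it. Call a write \emph{relevant} if its colour is not $\col(c)+1$. The two \emph{witnesses} of the word are
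\begin{center}
  the last relevant write at a time $<t-1$, \ and\\
  the last relevant write at a time $\leq t-1$.
\end{center}
They exist, because $a_0$ and $a_1$ have different colours and are both written before $t-1$. They coincide unless a write occurs at time $t-1$. The word is \emph{good} if both witnesses are $c!$, and \emph{bad} if neither is. A specification is \emph{adequate} if it allows all good words and no bad word.

\begin{example}
  Let the first three writes occur at times $2$, $4$ and $6$. If the controller reads nothing until after time $7.1$, then stopping at $7.1$ gives a bad word, as $c=(\sharp,0)$ and the witness is $(\sharp,2)!$. If it reads twice before time $6.9$, then stopping at $6.9$ gives a bad word, as $c$ has colour $2$ and the witness is $(\sharp,1)!$.
\end{example}

\begin{proposition}\label{prop:game}
  Consider the plant $\Plant$ with an adequate specification, on finite or on infinite words.
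  \begin{enumerate}
  \item[(i)] If $\Mach$ is draining, there is a winning controller of precision $(1,1)$, and a winning controller with one clock. Both have finitely many locations.
  \item[(ii)] If $\Mach$ is blocking, there is no winning strategy.
  \end{enumerate}
\end{proposition}

\begin{proof}
  ($i$) Let $o_1,\dots,o_n$ be the operations of $\Mach$ up to the first time the channel holds a single message. The controller plays them in order, with their colours, and then proposes nothing. Let $r$ denote the number of reads made so far. Before each $o_j$, the channel holds $a_{r+1}$ and $a_{r+2}$, so $w_{r+1}$ and $w_{r+2}$ are known. The controller picks any positive delay that obeys the following \emph{rule}:
  \begin{center}
    $o_j$ occurs strictly before $w_{r+2}+1$ and,\\
    if it is a read, strictly after $w_{r+1}+1$.
  \end{center}
  From time $w_2$ until the stop action, the current time $t$ satisfies
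  \begin{equation}\label{eq:inv}
    w_r+1<t<w_{r+2}+1\,.
  \end{equation}
  Indeed, this holds at $t=w_2$. As long as it holds, the rule can be obeyed, because $w_{r+1}<w_{r+2}$. The rule in turn preserves~\eqref{eq:inv} up to and including $o_n$. After $o_n$ we have $w_{r+2}=\infty$, so~\eqref{eq:inv} holds forever.

  Suppose that the environment plays $\Stop_{c_r}$ at time $t$. By~\eqref{eq:inv}, $a_r$ was written before $t-1$, and $a_{r+2},a_{r+3},\dots$ were not written by time $t-1$. The write of $a_r$ is relevant and that of $a_{r+1}$ is not. Hence both witnesses are $a_r!$. Since the controller follows $\Mach$, we have $a_r=c_r$, and the word is good.

  Both controllers read the three initial writes and $o_1,\dots,o_n$ along a single path, and go on any stop action to a sink that loops on $\Nil$. The first one resets a clock $y_k$ when $a_k$ is written. It guards $o_j$ by $y_{r+2}<1$, and also by $y_{r+1}>1$ if $o_j$ is a read; the plant ensures that delays are positive. The second one resets its only clock $z$ at time $w_2$, and guards $o_j$ by $z=t_j$. Here $t_1<\dots<t_n$ are fixed rationals such that the times $w_2+t_j$ obey the rule. They exist because the rule leaves a non-empty open interval at each step. They do not depend on the environment, because $w_0$ does not occur in the rule, and the bound $w_1+1$ has already passed at time $w_2$.

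  \smallskip
  ($ii$) Suppose that some strategy is winning. Let the environment make its three writes at times $2$, $4$ and $6$, and then let every proposal of the strategy through. This gives a play $\pi$ with strictly increasing timestamps. Let $T$ be their supremum if $\pi$ is infinite, and let $T=\infty$ otherwise. For $6\leq t<T$, define
  \[
    p(t)=\max\{k\mid w_k\leq t-1\}\,,\qquad
    r(t)=\text{the number of reads at times}\leq t\,.
  \]
  Both functions are right-continuous, and have finitely many jumps in each $[6,t]$, all equal to $+1$. We claim that, for all such $t$,
  \begin{equation}\label{eq:check}
    \text{the last of $a_0,\dots,a_{p(t)}$ whose colour is not $r(t)+1$ equals $c_{r(t)}$.}
  \end{equation}
  By right-continuity, we may increase $t$ slightly and assume that no write occurs at time $t-1$. The environment can follow $\pi$ up to time $t$ and stop there, since the next proposal, if any, comes later. On infinite words, it then plays $\Nil$ once per time unit. This outcome is accepted by the plant, so it is not bad. Its two witnesses coincide, which gives~\eqref{eq:check}.

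  Now $p(t)-r(t)$ is never congruent to $2$ modulo $3$. Otherwise, \eqref{eq:check} would equate $a_{p(t)}$ and $c_{r(t)}$, whose colours differ. This difference equals $1$ at $t=6$ and changes by at most one at a time. As it avoids $2$ and $-1$, we have
  \[
    p(t)-r(t)\in\{0,1\}\qquad\text{for all }6\leq t<T\,,
  \]
  and~\eqref{eq:check} says that $a_{r(t)}=c_{r(t)}$.

  Take for $t$ the time of the $k$th read. Then $p(t)\geq k$, so $a_k$ has already been written, and $c_k=a_k$. Every read is therefore correct, and the actions of the controller in $\pi$ form a prefix of the computation of $\Mach$. As $\Mach$ is blocking, $\pi$ is finite and $T=\infty$. For large $t$, the index of the last write is $p(t)$. So the channel holds $p(t)-r(t)\leq1$ messages at the end of $\pi$, which is impossible for a blocking machine.\qed
\end{proof}

\parag{Adequate formulas.}
Let $\Rival_c$ be the disjunction of all $c'!$ with $c'\neq c$ and $\col(c')\neq\col(c)+1$. In a word stopped by $\Stop_c$, the relevant writes are thus $c!$ and its \emph{rivals}. For the fragments of \MITL, we say that every old rival is followed by an old $c!$:
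\[
  \varphi_{I,J}=\bigwedge_c\wG\Big(\big(\Rival_c\wedge\wF_I\,\Stop_c\big)
  \Rightarrow\wF\big(c!\wedge\wF_J\,\Stop_c\big)\Big)\,.
\]
We let $\phiop=\varphi_{[1,\infty),(1,\infty)}$ and $\phicl=\varphi_{(1,\infty),[1,\infty)}$. For \SMTL and \CFMTL, we point at the second witness directly:
\begin{gather*}
  \Wit_c=\neg\wF_{[0,1)}\Stop_c\wedge
  \big(\neg(c!\vee\Rival_c)\Until\wF_{[0,1)}\Stop_c\big)\,,\\
  \psi^+=\bigwedge_c\neg\wF(\Rival_c\wedge\Wit_c)\,,\qquad
  \psi^-=\bigwedge_c\neg\wF(c!\wedge\Wit_c)\,.
\end{gather*}

\begin{lemma}\label{lem:formulas}
  Each formula in the table belongs to the logic of its row, and is adequate in the mode of its column.
  \begin{center}
    \renewcommand\arraystretch{1.15}
    \setlength\tabcolsep{8pt}
    \begin{tabular}{|l|c|c|}
      \hline
      & desired & undesired\\
      \hline
      \OMITL & $\phiop$ & $\neg\phicl$\\
      \CMITL & $\phicl$ & $\neg\phiop$\\
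      \SMTL and \CFMTL & $\psi^+$ & $\psi^-$\\
      \hline
    \end{tabular}
  \end{center}
\end{lemma}

\begin{proof}
  In negation normal form, the constrained modalities of $\varphi_{I,J}$ are $\wG_I$ and $\wF_J$, and those of $\neg\varphi_{I,J}$ are $\wF_I$ and $\wG_J$. So $\phiop$ and $\neg\phicl$ are open, and their negations are closed. The formulas $\psi^+$ and $\psi^-$ are conjunctions of formulas
  \[
    \wG\Big(\neg\theta\vee\wF_{[0,1)}\Stop_c\vee
    \big((c!\vee\Rival_c)\dUntil\wG_{[0,1)}\neg\Stop_c\big)\Big)
  \]
  with $\theta$ propositional. Every $\Until$ here is bounded and every $\dUntil$ has a propositional left argument, so they are in both \SMTL and \CFMTL.

  For adequacy, we show that $\phiop$, $\phicl$, $\psi^+$ and $\neg\psi^-$ hold on good words and fail on bad ones. Take an accepted word with $\Stop_c$ at time $t$. The conjuncts for messages other than $c$ hold vacuously.

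  If the word is good, no rival occurs at time $t-1$, since it would be the second witness. Every rival at a time $\leq t-1$ thus precedes the first witness, which is a $c!$ at a time $<t-1$. Hence $\phiop$ holds. If the word is bad, the first witness is a rival at a time $<t-1$. The only relevant write that can follow it by time $t-1$ is the second witness, which is not $c!$. Hence $\phicl$ fails. As $\phiop$ implies $\phicl$, this settles both formulas.

  Finally, $\wF_{[0,1)}\Stop_c$ holds exactly at the positions later than time $t-1$, up to and including the stop action. So the only relevant write that satisfies $\Wit_c$ is the second witness. Therefore $\psi^+$ and $\neg\psi^-$ both say that the second witness is $c!$.\qed
\end{proof}

These formulas depend only on $M$, which is fixed. Hence:

\begin{theorem}\label{thm:main}
  Let $\mathsf{L}$ be one of \OMITL, \CMITL, \SMTL and \CFMTL, let $v\in\{d,u\}$ and let $b\in\{\star,\omega\}$. Then $\RS^b_v(\mathsf{L})$, $\IRS^b_v(\mathsf{L})$, $\BPRS^b_v(\mathsf{L})$ and $\BCRS^b_v(\mathsf{L})$ are undecidable. This holds for a fixed formula and one-clock plants, with precision $(1,1)$ in \BPRS and a single controller clock in \BCRS.
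\end{theorem}

\begin{proof}
  Fix one of these problems, and take the formula given by Lemma~\ref{lem:formulas}. By Proposition~\ref{prop:game}, the set of machines $\Mach$ for which $\Plant$ is a positive instance contains all draining machines and no blocking one. It is undecidable by Proposition~\ref{prop:dcm}, and $\Plant$ is computable from $\Mach$.\qed
\end{proof}

In particular, $\RS^\star_d(\MITL)$ is undecidable. The theorem extends to every formalism that can express the formulas of one row of the table, and this includes all those considered in~\cite{BEG16}, such as timed automata and \ECL. It also remains true if infinite words must be time-divergent, or if controllers must have finitely many locations.

\parag{Synthesis without a plant.}
For \MITL, the result of~\cite{BEG16} holds even for the trivial plant, which accepts every timed word. This follows from our construction too, because the constraints of $\Plant$ relate only consecutive actions. Below, infinite outcomes are not required to be time-divergent.

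\begin{corollary}
  For $b\in\{\star,\omega\}$, the problem $\RS^b_d$ with the trivial plant is undecidable for \MITL. It is also undecidable for formulas $\Phi\Rightarrow\Psi$, where $\Phi$ and $\Psi$ are in \SMTL and use only intervals with left endpoint $0$.
\end{corollary}

\begin{proof}
  Take the transitions of $\Plant$ as actions, each owned by the owner of its label. In $\psi^+$, replace each letter by the disjunction of the transitions that carry it. An action $f$ in a word is \emph{illegal} in three cases: it comes first and does not leave $q_0$; it follows an action $e$ whose target is not the source of $f$; or it has a guard $x>k$ and follows the previous action within $k$ time units. The words without illegal actions are exactly the runs of $\Plant$.

  For each player $O\in\{C,E\}$, let $\Legal_O$ say that no action of $O$ is illegal. Following the three cases, it is a conjunction of formulas $\neg f$, $\neg\wF(e\wedge\Next f)$ and $\neg\wF\,\Next_{[0,k]}f$. Consider the desired specification
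  \[
    \Legal_E\Rightarrow(\Legal_C\wedge\psi^+)\,.
  \]
  It has the second required form. It is in \MITL once each $\Next_{[0,k]}f$ is rewritten as $\Next f\wedge\neg\Next_{(k,\infty)}f$.

  If $\Mach$ is draining, the controller plays as in Proposition~\ref{prop:game} for as long as the environment plays legally. An outcome that satisfies $\Legal_E$ then satisfies $\Legal_C$. It is either good or contains no stop action, and in both cases it satisfies $\psi^+$.

  If $\Mach$ is blocking, take any strategy. If it proposes an illegal action after some legal play, the environment lets this action through. Otherwise it is a strategy on $\Plant$, and Proposition~\ref{prop:game} gives a finite legal outcome that violates $\psi^+$. Either way, some finite outcome satisfies $\Legal_E$ and violates $\Legal_C\wedge\psi^+$. This violation persists in every extension. For $b=\omega$, the environment extends the outcome by proposing legal actions forever, which it can do from every location. We conclude by Proposition~\ref{prop:dcm}.\qed
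\end{proof}

\begin{thebibliography}{9}

\bibitem{AFH96}
R.~Alur, T.~Feder, and T.~A. Henzinger.
\newblock The benefits of relaxing punctuality.
\newblock {\em J. ACM}, 43(1):116--146, 1996.

\bibitem{BBC06}
P.~Bouyer, L.~Bozzelli, and F.~Chevalier.
\newblock Controller synthesis for {MTL} specifications.
\newblock In {\em CONCUR'06}, LNCS 4137, Springer.

\bibitem{BZ83}
D.~Brand and P.~Zafiropulo.
\newblock On communicating finite-state machines.
\newblock {\em J. ACM}, 30(2):323--342, 1983.

\bibitem{BEG16}
T.~Brihaye, M.~Esti\'evenart, G.~Geeraerts, H.-M. Ho, B.~Monmege, and N.~Sznajder.
\newblock Real-time synthesis is hard!
\newblock In {\em FORMATS'16}, pages 105--120, Springer. Full version: arXiv:1606.07124.

\bibitem{DGRR09}
L.~Doyen, G.~Geeraerts, J.-F. Raskin, and J.~Reichert.
\newblock Realizability of real-time logics.
\newblock In {\em FORMATS'09}, LNCS 5813, Springer.

\bibitem{DM02}
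D.~D'Souza and P.~Madhusudan.
\newblock Timed control synthesis for external specifications.
\newblock In {\em STACS'02}, LNCS 2285, Springer.

\bibitem{HR00}
T.~A. Henzinger and J.-F. Raskin.
\newblock Robust undecidability of timed and hybrid systems.
\newblock In {\em HSCC'00}, LNCS 1790, pages 145--159, Springer.

\bibitem{LLPP26}
S.~Lasota, M.~Lehaut, J.~Parreaux, and R.~Pi\'orkowski.
\newblock One-clock synthesis problems.
\newblock In {\em STACS'26}, LIPIcs 364, article 64. arXiv:2601.04902.

\bibitem{Rog67}
H.~Rogers, Jr.
\newblock {\em Theory of Recursive Functions and Effective Computability}.
\newblock McGraw-Hill, 1967.

\end{thebibliography}
\end{document}
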